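\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\G{{\mathcal G}}
\def\D{{\mathcal D}}
\def\Tr{{\mathcal T}}
\def\Leb{{\mathbf L}}
\def\kk{{\mathbf k}}
\def\one{{\mathbf 1}}

\begin{document}

\title[Almost greedy bases of $L_1$ and rates of approximation]{Almost greedy bases of $L_1$ and the sharp trade-off between Lebesgue constants and rates of approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


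\begin{abstract}
We determine how well a basis of $L_1(\T^d)$ can approximate smooth functions when the greedy algorithm is required to work for it. For every quasi-greedy or weak semi-greedy Markushevich basis, there is a function of class $C^r$ whose best $m$-term error exceeds $m^{-r/d}\exp(c\sqrt{\log m})$ infinitely often. We construct almost greedy Schauder bases that attain this rate, with arbitrarily small $c$, on H\"older, Sobolev and Besov classes. More generally, for bases with Lebesgue constants $O((\log m)^\beta)$ the optimal rate is $m^{-r/d}\exp(c(\log m)^{1/(1+\beta)})$. We also prove that no orthonormal basis has Lebesgue constants in $L_1$ of smaller order than the trigonometric system, and that $L_1(\T^d)$ has a quasi-greedy basis of polynomials of degrees eventually bounded by a nondecreasing sequence $(D_n)_n$ if and only if $\sum_nD_n^{-d}<\infty$.
\end{abstract}

\maketitle

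\section{Introduction.}\label{introduction}
Let $X$ be an infinite dimensional real or complex Banach space. We consider sequences $(x_i)_i\subseteq X$ that have dense linear span and admit biorthogonal functionals $(x_i')_i\subseteq X'$, that is, fundamental minimal systems. We speak of a \emph{bounded system} when both $(x_i)_i$ and $(x_i')_i$ are bounded, and of a \emph{Markushevich basis} when $(x_i')_i$ separates points. For a finite set $A\subseteq\N$, let $[x_i\colon i\in A]$ be the span of the corresponding vectors and $P_A(x):=\sum_{i\in A}x_i'(x)x_i$. The \emph{best $m$-term error} of $x\in X$ is
$$
\sigma_m(x):=\inf_{|A|\le m}\dist(x,[x_i\colon i\in A]).
$$
In a bounded system the coefficients of every vector tend to zero. The \emph{Thresholding Greedy Algorithm} (TGA) approximates $x$ by $\G_m(x):=P_A(x)$, where $A$ indexes the $m$ coefficients of largest modulus and ties are resolved in favor of the smaller index. Its efficiency is measured as follows.

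\begin{definition}
The \emph{$m$-th Lebesgue constant} $\Leb_m$ of a bounded system is the least number such that
$$
\|x-\G_m(x)\|\le \Leb_m\sigma_m(x)\qquad\text{for all }x\in X.
$$
The system is \emph{greedy} if $\sup_m\Leb_m<\infty$.
\end{definition}

Konyagin and Temlyakov \cite{KT} showed that greedy bases are unconditional, so $L_1$ has none. In such a space one turns to two weaker notions, taken from \cite{KT} and \cite{DKKT} respectively.

\begin{definition}
A bounded system is \emph{quasi-greedy} if there is $C$ such that $\|\G_m(x)\|\le C\|x\|$ for all $x$ and $m$. It is \emph{almost greedy} if there is $C$ such that $\|x-\G_m(x)\|\le C\|x-P_A(x)\|$ for all $x$, $m$ and $|A|\le m$.
\end{definition}

One may also optimize the coefficients once the indices have been selected, as in the semi-greedy bases of Dilworth, Kalton and Kutzarova \cite{DKK}, and relax the rule of selection. Berasategui and Lassalle \cite{BL} combined both ideas.

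\begin{definition}
A fundamental minimal system is \emph{weak semi-greedy} if there are $0<\tau\le1$ and $C$ such that, for all $x$ and $m$, some set $A$ of cardinality $m$ satisfies
$$
\min_{i\in A}|x_i'(x)|\ge\tau\sup_{i\notin A}|x_i'(x)|\qquad\text{and}\qquad\dist(x,[x_i\colon i\in A])\le C\sigma_m(x).
$$
\end{definition}

They proved that for Markushevich bases this is the same as being almost greedy.

Each of these notions compares an algorithm with what the same basis can achieve, and says nothing about the size of $\sigma_m$. For a basis of a function space to be useful, $\sigma_m(f)$ should also be small when $f$ is smooth. If $1<p<\infty$, wavelets meet both requirements in $L_p(\T^d)$. They are greedy \cite{T1}, and they give $\sigma_m(f)=O(m^{-r/d})$ for functions of smoothness $r$.

In $L_1$ the classical systems still give this rate for $f\in C^r$, but the TGA fails for them. The Haar basis is not quasi-greedy (see \cite{DKW}) and its Lebesgue constants are of order $m$ \cite{Os}. Those of the trigonometric system are of order $\sqrt m$ \cite{T2}. On the other hand, $L_1$ does have almost greedy bases. This was proved in \cite{DKK}, and Gogyan \cite{Go} gave an explicit example. The method of \cite{DKK}, however, distributes the $n$-th vector of an auxiliary basis among exponentially many new vectors, and it does not yield a Jackson inequality of the usual order.

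This paper determines to what extent the two requirements can be reconciled in $L_1(\T^d)$. Our main result is that the best rate of $m$-term approximation of functions of smoothness $r$, among all quasi-greedy, almost greedy or weak semi-greedy bases, is
\begin{equation}\label{mainrate}
m^{-r/d}\exp\big(c\sqrt{\log m}\big).
\end{equation}
Every such basis suffers this loss, for some $c>0$ and infinitely many $m$, and for every $c>0$ there is an almost greedy Schauder basis that loses no more (Theorem~\ref{thmalmostgreedy}). The lower bound assumes no regularity, locality or orthogonality of the basis.

We also find how the loss decreases when the Lebesgue constants are allowed to grow. If $\Leb_m=O((\log m)^\beta)$, the exponent $1/2$ of the logarithm in \eqref{mainrate} is replaced by exactly $1/(1+\beta)$ (Theorem~\ref{thmlog}). Thus, no basis of $L_1$ meets both requirements even up to logarithmic factors. If $\Leb_m=O(m^\alpha)$ with $\alpha<1/2$, the optimal number of basis vectors that span the trigonometric polynomials of degree $n$ is of order $n^d(\log n)^{1/\alpha-1}$, and the loss disappears at $\alpha=1/2$ (Theorem~\ref{thmpower}).

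The material is arranged as follows. Section~\ref{sectioncoefficients} contains estimates for the coefficients of arbitrary bounded systems in $L_1$, and Section~\ref{sectionwavelets} the facts on wavelets that we need. The lower bounds are proved in Section~\ref{sectionlower}, and the bases that attain them are constructed in Section~\ref{sectionconstruction}. The two are combined in Section~\ref{sectionmain}. In Section~\ref{sectionorthonormal} we treat orthonormal bases and the growth of the degrees of polynomial bases.

\section{Coefficients of bounded systems in $L_1$.}\label{sectioncoefficients}
We show here that, in $L_1$, moderate growth of the Lebesgue constants forces the coefficients of every function to be close to summable. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on the system and on fixed parameters such as $d$. For a bounded system, $m\in\N$ and $t>0$, put
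$$
\kk_m:=\sup_{|A|\le m}\|P_A\|,\quad
\lambda_m:=\sup_{\substack{\|x\|\le1\\|A|\le m}}\sum_{i\in A}|x_i'(x)|,\quad
\Theta(t):=\sup_{\|x\|\le1}\sum_{|x_i'(x)|>t}|x_i'(x)|,
$$
and $T_t(x):=\sum_{|x_i'(x)|>t}x_i'(x)x_i$. The function $\Theta$ is nonincreasing, possibly infinite, and zero for $t\ge\sup_i\|x_i'\|$. The first lemma gathers known facts; for \ref{basica}, see for instance \cite{BBGHO}.

\begin{lemma}\label{lemmabasic}
Let $(x_i)_i$ be a bounded system in $X$. The following hold:
\begin{enumerate}[\upshape (a)]
\item\label{basica} $\kk_m\le1+\Leb_m\le 2\Leb_m$ and $\Leb_m\le1+3\lambda_m\sup_i\|x_i\|$.
\item\label{basicb} If the system is quasi-greedy, then $\kk_m\lesssim\log(m+1)$.
\item\label{basicc} If the system is a Schauder basis and
\begin{equation}\label{threshold}
\|T_t(x)\|+t\,|\{i\colon|x_i'(x)|>t\}|\lesssim\|x\|\qquad(x\in X,\ t>0),
\end{equation}
then it is almost greedy.
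\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be a finite linear combination of the $x_i$ and $|A|\le m$. Adding to $A$ indices at which $x$ has zero coefficients, we may assume that $|A|=m$. For large $R$, the vector $y:=x-P_A(x)+R\sum_{i\in A}x_i$ satisfies $y-\G_m(y)=x-P_A(x)$ and $\sigma_m(y)\le\|x\|$. By density, $\kk_m\le1+\Leb_m$, and clearly $\Leb_m\ge1$. Next, let $x\in X$, $\G_m(x)=P_A(x)$ and $h:=x-g$, where $g\in[x_i\colon i\in A']$ and $|A'|=m$. Then
$$
x-\G_m(x)=h-P_{A\cup A'}(h)+P_{A'\setminus A}(x),\qquad\sum_{i\in A'\setminus A}|x_i'(x)|\le\sum_{i\in A\setminus A'}|x_i'(h)|,
$$
which completes the proof of \ref{basica}.

Part \ref{basicb} is \cite[Lemma 8.2]{DKK}; see \cite[Section 3]{AABBL} for bounded systems.

For \ref{basicc}, let $t$ be the least modulus of a nonzero coefficient of $\G_m(x)$. All nonzero coefficients of $\G_m(x)-T_t(x)$ have modulus $t$, and by \eqref{threshold} at $t/2$ their number is $\lesssim\|x\|/t$. Hence the basis is quasi-greedy. Also, \eqref{threshold} gives $|A|\lesssim\|\sum_{i\in A}x_i\|\lesssim|A|$, so the basis is democratic. Quasi-greedy democratic bases are almost greedy by \cite[Theorem 3.3]{DKKT}.
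\end{proof}

From here on, $\T=\mathbb R/\mathbb Z$, $L_p=L_p(\T^d)$, and $\|f\|$ is the norm of $f$ in $L_1$. Functionals on $L_1$ are identified with bounded functions through $\langle f,g\rangle:=\int fg$. Since $\sigma_m$ and $\kk_m$ do not change when the vectors are rescaled, in our lower bounds we may assume that the system is \emph{normalized}, that is, $\|x_i\|=1$ for all $i$. The letter $\E$ denotes the average over independent signs.

Almost every $s\in\T^d$ is a Lebesgue point of all the functions $x_i'$. For such $s$, the normalized indicators $f_n$ of balls that shrink to $s$ satisfy
\begin{equation}\label{lebesguepoint}
\|f_n\|=1\qquad\text{and}\qquad x_i'(f_n)\to x_i'(s)\quad\text{for every }i.
\end{equation}
In particular $\sum_{|x_i'(s)|>t}|x_i'(s)|\le\Theta(t)$ almost everywhere, and therefore
\begin{equation}\label{integrated}
\sum_i\int_{\{|x_i'|>t\}}|x_i'|\le\Theta(t).
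\end{equation}

Dilworth, Soto-Bajo and Temlyakov \cite{DST} showed that quasi-greedy bases of $L_1$ satisfy $\|\sum_{i\in A}x_i\|\gtrsim|A|$. We need an estimate of this kind under a weaker hypothesis.

\begin{proposition}\label{propoverlap}
Let $(x_i)_i$ be a normalized bounded system in $L_1$ such that $\kk_{m_0}<\sqrt{m_0}/7$ for some $m_0$. Put $K:=\sup_i\|x_i'\|_\infty$ and $E_i:=\{|x_i'|>1/2\}$. The following hold:
\begin{enumerate}[\upshape (a)]
\item\label{overlapa} $\sum_i\one_{E_i}\le m_0$ almost everywhere, and $\int_{E_i}|x_i|\ge1/(2K)$ for all $i$.
\item\label{overlapb} $\sum_i|a_i|\le2Km_0\,\E\|\sum_i\varepsilon_ia_ix_i\|$ for all finitely supported sequences $(a_i)_i$.
\item\label{overlapc} $\lambda_m\le4Km_0\kk_m$ for all $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $|A|\le m$, the inequalities of Minkowski and Khintchine give
\begin{equation}\label{khintchine}
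\frac1{\sqrt3}\Big(\sum_{i\in A}|x_i'(f)|^2\Big)^{1/2}\le\E\Big\|\sum_{i\in A}\varepsilon_ix_i'(f)x_i\Big\|\le2\kk_m\|f\|.
\end{equation}
If a point as in \eqref{lebesguepoint} belonged to $m_0$ of the sets $E_i$, we would get $\sqrt{m_0}\le4\sqrt3\,\kk_{m_0}$, against the hypothesis. Since $1=\int x_ix_i'\le\frac12+K\int_{E_i}|x_i|$, this proves \ref{overlapa}. Consequently,
$$
\sum_i|a_i|\le2K\sum_i\int_{E_i}|a_ix_i|\le2Km_0\int\max_i|a_ix_i|\le2Km_0\int\E\Big|\sum_i\varepsilon_ia_ix_i\Big|,
$$
which is \ref{overlapb}. Part \ref{overlapc} follows from \ref{overlapb} and the second inequality in \eqref{khintchine}.
\end{proof}

\begin{corollary}\label{cortheta}
Let $(x_i)_i$ be a normalized bounded system in $L_1$.
\begin{enumerate}[\upshape (a)]
\item\label{thetalog} If $\kk_m\lesssim\log^\beta(m+1)$ with $\beta>0$, then $\Theta(t)\lesssim\log^\beta(2+1/t)$.
\item\label{thetapower} If $\kk_m\lesssim m^\alpha$ with $0<\alpha<1/2$, then $\Theta(t)\lesssim t^{-\alpha/(1-\alpha)}$.
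\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\lambda_m\lesssim\kk_m$ by Proposition~\ref{propoverlap}. Suppose that $\|f\|\le1$ and that exactly $m\ge1$ coefficients of $f$ have modulus greater than $t$. The sum of these moduli lies between $mt$ and $\lambda_m$. Thus $m\lesssim t^{-2}$ in the first case and $m\lesssim t^{-1/(1-\alpha)}$ in the second. Inserting these bounds in the estimate for $\lambda_m$ gives the result.
\end{proof}

\section{Periodic wavelets.}\label{sectionwavelets}
Both the lower bounds and the construction use the periodic Meyer wavelets, whose properties we now recall (see \cite[Chapter 3]{Me}). Let $\Tr_n$ be the space of trigonometric polynomials of degree at most $n$ in each variable, and let $\D_j$ be the partition of $\T^d$ into dyadic cubes of side $2^{-j}$, $j\ge0$. There are nested spaces $V_j$, with $V_0$ the constants, such that
$$
\Tr_{\lfloor2^j/3\rfloor}\subseteq V_j\subseteq\Tr_{2^j}.
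$$
The space $V_j$ has a real orthonormal basis $(2^{jd/2}\varphi_Q)_{Q\in\D_j}$ formed by translates of one function. The space $V_{j+1}\ominus V_j$ has a real orthonormal basis $(2^{jd/2}\psi)_{\psi\in\Psi_j}$, where $\Psi_j$ contains $2^d-1$ \emph{wavelets of level $j$} for each $Q\in\D_j$. If $\psi$ is associated with $Q$, then for every $N$,
\begin{equation}\label{decay}
|\varphi_Q(s)|+|\psi(s)|\le C_N(1+2^j\dist(s,Q))^{-N}.
\end{equation}
We fix $B\ge1$, depending only on $d$, such that
\begin{equation}\label{B}
\sum_{Q\in\D_j}|\varphi_Q|\le B,\qquad\text{and hence}\qquad\|\varphi_Q\|\le B2^{-jd}.
\end{equation}
Write $u_Q:=2^{jd}\varphi_Q$ and $\tilde\psi:=2^{jd}\psi$. By \eqref{B}, the bases $(u_Q)_{Q\in\D_j}$ are uniformly equivalent in $L_1$ to unit vector bases of $\ell_1$. The orthogonal projections onto $V_j$,
$$
\Pi_jf=\sum_{Q\in\D_j}\langle f,\varphi_Q\rangle u_Q=\langle f,1\rangle+\sum_{l<j}\sum_{\psi\in\Psi_l}\langle f,\psi\rangle\tilde\psi,
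$$
are uniformly bounded on $L_1$, and $\Pi_jf\to f$ for every $f\in L_1$.

\begin{lemma}\label{lemmabumps}
Let $j\le j'$, $R:=2^{d(j'-j)}$ and $0<\theta\le1$. The following hold, with constants that depend only on $d$ and $\theta$:
\begin{enumerate}[\upshape (a)]
\item\label{bumpa} The numbers $\omega(Q,Q'):=\sup_{Q'}|\Pi_j\varphi_Q|$, where $Q\in\D_{j'}$ and $Q'\in\D_j$, satisfy
$$
\sum_{Q'\in\D_j}\omega(Q,Q')\lesssim R^{-1}\qquad\text{and}\qquad\sum_{Q\in\D_{j'}}\omega(Q,Q')^{1/2}\lesssim R^{1/2}.
$$
\item\label{bumpb} If $h=\tilde\psi$ with $\psi\in\Psi_j$, or $h=\Pi_ju_{Q''}$ with $Q''\in\D_l$ and $l\ge j$, then $\sum_{Q\in\D_{j'}}|\langle h,\varphi_Q\rangle|^\theta\lesssim R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|h(s)|\lesssim2^{jd}(1+2^j|s-s_0|)^{-N}$ for some point $s_0$. Integrating against \eqref{decay}, taken with exponent $N+d+1$, we get
\begin{equation}\label{bump}
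|\langle h,\varphi_Q\rangle|\lesssim R^{-1}(1+2^j\dist(s_0,Q))^{-N}\qquad(Q\in\D_{j'}).
\end{equation}
By \eqref{decay}, the kernel of $\Pi_j$ with one variable fixed at $s_0$ is such a function $h$. So the right side of \eqref{bump} also dominates $|\Pi_j\varphi_Q(s_0)|$. As each cube of $\D_j$ contains $R$ cubes of $\D_{j'}$, this gives \ref{bumpa} when $N>2d$. The same bound, with $l$ in place of $j'$, and \eqref{decay} show that the functions in \ref{bumpb} satisfy our initial assumption. Then \ref{bumpb} follows from \eqref{bump} with $N>d/\theta$.
\end{proof}

The next lemma is an explicit form of the classical isomorphism between $L_1$ and $L_1\oplus\ell_1$.

\begin{lemma}\label{lemmaabsorb}
Let $(n_j)_j$ be positive integers with $\sum_jn_j2^{-jd}<\infty$. There are $j_*\ge2$, a sequence $(\psi_n)_n$ of distinct wavelets, and an isomorphism $\Lambda$ from $L_1$ onto $L_1\oplus\ell_1$ such that:
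\begin{enumerate}[\upshape (a)]
\item $(\psi_n)_n$ is ordered by level, and consists of $n_j$ wavelets of each level $j\ge j_*$.
\item $\Lambda\tilde\psi_{2n}=(\tilde\psi_n,0)$ and $\Lambda\tilde\psi_{2n-1}=(0,e_n)$, where $(e_n)_n$ is the unit vector basis.
\item $\Lambda h=(h,0)$ if $h$ is constant or is any of the remaining wavelets.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_j:=n_j2^{-jd}+2^{-j/2}$, and choose $j_*\ge2$ with $3\sum_{j\ge j_*}a_j<1$. Take disjoint arcs $I_j\subseteq\T$ of length $3a_j$, $j\ge j_*$, and let $I_j'$ be the middle third of $I_j$. The set $I_j'\times\T^{d-1}$ contains at least $(2^ja_j-2)2^{j(d-1)}\ge n_j$ cubes of $\D_j$. Select $n_j$ of them, and one wavelet for each. By \eqref{decay}, the sum of the moduli of these wavelets is $\lesssim1$ everywhere, and is $\lesssim2^{-j/2}$ outside $I_j\times\T^{d-1}$. Hence $\sum_n|\psi_n|$ is bounded.

It follows that $f\mapsto(\langle f,\psi_n\rangle)_n$ is bounded from $L_1$ to $\ell_1$. Thus $(\tilde\psi_n)_n$ is equivalent to $(e_n)_n$, and $f\mapsto\sum_n\langle f,\psi_n\rangle\tilde\psi_n$ is a bounded projection onto its closed span. Define $\Lambda f:=(f,0)$ on the kernel of this projection, and use (b) on its range.
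\end{proof}

Finally, we fix our smoothness classes. For $r>0$, $C^r$ is the H\"older space on $\T^d$, or the space of $r$ times continuously differentiable functions when $r$ is an integer. We call a pair $(r,p)$ \emph{admissible} if $0<p\le1$ and
$$
\delta:=r-d(1/p-1)>0.
$$
This is the range in which the Besov space $B^r_{p,\infty}$ embeds compactly in $L_1$. The space $B^r_{p,\infty}$ contains $C^r$, as well as the Sobolev and Besov spaces of smoothness $r$ and integrability at least $p$. The only property of it that we use is the standard estimate (see \cite{De})
\begin{equation}\label{besov}
|\langle f,1\rangle|+\sup_{j\ge0}2^{j\delta}\Big(\sum_{\psi\in\Psi_j}|\langle f,\psi\rangle|^p\Big)^{1/p}\lesssim\|f\|_{B^r_{p,\infty}}.
\end{equation}

\section{Lower bounds.}\label{sectionlower}
Throughout this section, $(x_i)_i$ is a normalized bounded system in $L_1$. The idea is that a system can approximate $V_j$ with few vectors only if some of its functionals carry a definite amount of mass at scale $2^{-j}$, while \eqref{integrated} limits the mass available for all scales together. Put
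$$
b_{i,j}:=\max_{Q\in\D_j}|x_i'(\varphi_Q)|.
$$

\begin{definition}
Let $M\ge1$. A level $j\ge0$ is \emph{$M$-resolved} if there are numbers $0\le p_i\le1$ such that
$$
\sum_ip_i\le M2^{jd}\qquad\text{and}\qquad\sum_ip_ib_{i,j}\ge\frac1{4B}.
$$
\end{definition}

\begin{lemma}\label{lemmacount}
The number of $M$-resolved levels is at most
$$
40B^2\sum_{l=0}^\infty\Theta\Big(\frac{2^l}{16B^2M}\Big).
$$
\end{lemma}

\begin{proof}
Let $t_0:=1/(16B^2M)$, and let $\mu_i(t)$ be the measure of $\{|x_i'|>t\}$. By \eqref{B},
$$
b_{i,j}\le\max_{Q\in\D_j}\int_0^\infty\int_{\{|x_i'|>t\}}|\varphi_Q(s)|\,ds\,dt\le B\int_0^\infty\min\{\mu_i(t),2^{-jd}\}\,dt.
$$
In the last integral, the values $t\le t_0$ contribute at most $t_02^{-jd}$. So do the values $t>t_0$ for which $\mu_i(t)\le(t_0/t)^22^{-jd}$. Let $H_{i,j}$ be the set of the remaining values. If $j$ is $M$-resolved, then
$$
\frac1{4B}\le2Bt_0M+B\sum_i\int_{H_{i,j}}\min\{\mu_i(t),2^{-jd}\}\,dt,
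$$
so the sum on the right is at least $1/(8B^2)$.

Now fix $i$ and $t>t_0$. If $t\in H_{i,j}$, then $2^{-jd}<(t/t_0)^2\mu_i(t)$. At most $1+2\log_2(t/t_0)$ of these levels satisfy $2^{-jd}>\mu_i(t)$, and the sum of $2^{-jd}$ over the others is at most $2\mu_i(t)$. Hence
\begin{align*}
\sum_j\int_{H_{i,j}}\min\{\mu_i(t),2^{-jd}\}\,dt&\le\int_{t_0}^\infty\mu_i(t)\Big(3+2\log_2\frac t{t_0}\Big)dt\\
&\le\int_{\{|x_i'|>t_0\}}|x_i'|\Big(3+2\log_2\frac{|x_i'|}{t_0}\Big)\le5\sum_{l=0}^\infty\int_{\{|x_i'|>2^lt_0\}}|x_i'|.
\end{align*}
Summing over $i$ and applying \eqref{integrated} finishes the proof.
\end{proof}

Next we show that good approximation of $V_j$ makes the level $j$ resolved. The difficulty is that the $m$ vectors may depend on the function being approximated. As in Kashin's lower bounds for orthonormal systems in $L_2$ \cite{Ka}, we test the system on the vertices of a cube of functions. We then use a discrete integration by parts.

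\begin{lemma}\label{lemmaresolved}
Let $j\ge0$, $M\ge1$ and $m\in\N$ satisfy $2m\le M2^{jd}$. The level $j$ is $M$-resolved in each of the following cases:
\begin{enumerate}[\upshape (a)]
\item\label{resolveda} $V_j\subseteq[x_i\colon i\in A]$ for some $A$ with $|A|\le m$.
\item\label{resolvedb} There is $\eta>0$ such that $\sigma_m(f)\le\eta\|f\|_\infty$ for all $f\in V_j$, and
$$
\eta\Big(1+\Theta\Big(\frac1{8Bm}\Big)\Big)\le\frac1{16B^2}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $Q$ runs over $\D_j$. By \eqref{B}, $\sum_Q|\langle x_i,\varphi_Q\rangle|\le B$ for all $i$. In case \ref{resolveda},
$$
1=\sum_Q\langle\varphi_Q,\varphi_Q\rangle=\sum_{i\in A}\sum_Qx_i'(\varphi_Q)\langle x_i,\varphi_Q\rangle\le B\sum_{i\in A}b_{i,j},
$$
and we take as $(p_i)_i$ the indicator of $A$.

In case \ref{resolvedb}, let $t:=1/(8Bm)$. For a scalar $a$, put $\chi(a):=a(1-t/|a|)$ if $|a|>t$, and $\chi(a):=0$ otherwise. Then $\chi$ is $1$-Lipschitz and $|a-\chi(a)|\le t$. Define
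$$
S(f):=\sum_i\chi(x_i'(f))x_i\qquad\text{and}\qquad\xi:=\sum_Q\varepsilon_Q\varphi_Q,
$$
where the $\varepsilon_Q$ are signs. We have $\|\xi\|_\infty\le B$ and $\langle\xi,\xi\rangle=1$.

For each choice of signs, there are a set $A$ with $|A|\le m$ and $g\in[x_i\colon i\in A]$ such that $h:=\xi-g$ satisfies $\|h\|\le2B\eta\le1$. Therefore
\begin{equation}\label{residual}
\|h\|+\sum_{|x_i'(h)|>t}|x_i'(h)|\le\|h\|(1+\Theta(t))\le\frac1{8B}=mt.
\end{equation}
In particular, at most $m$ coefficients of $h$, and so at most $2m$ coefficients of $\xi$, have modulus greater than $t$. If $p_i$ is the probability that $|x_i'(\xi)|>t$, it follows that $\sum_ip_i\le2m\le M2^{jd}$.

The difference between $\xi-S(\xi)$ and $h-S(h)$ is a finite linear combination of the $x_i$. Its coefficients vanish outside $A$ and have modulus at most $2t$. By \eqref{residual}, $\|\xi-S(\xi)\|\le3mt\le1/(2B)$. Thus, for every choice of signs,
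\begin{equation}\label{half}
\operatorname{Re}\langle S(\xi),\xi\rangle\ge\tfrac12.
\end{equation}

Let $\xi^Q$ be obtained from $\xi$ by changing the sign $\varepsilon_Q$. The difference $\chi(x_i'(\xi))-\chi(x_i'(\xi^Q))$ has modulus at most $2b_{i,j}$, and it is nonzero with probability at most $2p_i$. Hence
$$
\big|\E\big[\varepsilon_Q\chi(x_i'(\xi))\big]\big|=\tfrac12\big|\E\big[\varepsilon_Q\big(\chi(x_i'(\xi))-\chi(x_i'(\xi^Q))\big)\big]\big|\le2p_ib_{i,j}.
$$
Averaging \eqref{half}, we conclude that
$$
\frac12\le\sum_i\sum_Q|\langle x_i,\varphi_Q\rangle|\,\big|\E\big[\varepsilon_Q\chi(x_i'(\xi))\big]\big|\le2B\sum_ip_ib_{i,j},
$$
as required.
\end{proof}

\begin{proposition}\label{proplower}
Suppose that $\kk_m\lesssim\log^\beta(m+1)$ with $\beta>0$, and let $\gamma:=1/(1+\beta)$. The following hold:
\begin{enumerate}[\upshape (a)]
\item\label{lowera} There is $c_0>0$ such that, for infinitely many $n$, some $f\in\Tr_n$ satisfies
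$$
\sigma_{m(n)}(f)>(\log n)^{-\beta-1}\|f\|_\infty,\qquad\text{where }m(n):=\big\lfloor n^d\exp(c_0(\log n)^\gamma)\big\rfloor.
$$
\item\label{lowerb} For every $r>0$, there are $c>0$ and $f\in C^r$ such that
$$
\sigma_m(f)\ge m^{-r/d}\exp(c(\log m)^\gamma)\qquad\text{for infinitely many }m.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that \ref{lowera} fails for a given $c_0$. Take $n=2^j$, $m=m(n)$ and $\eta=(\log n)^{-\beta-1}$. By Corollary~\ref{cortheta}\ref{thetalog}, $\Theta(1/(8Bm))=O(j^\beta)$. So there is $J_0$ such that condition \ref{resolvedb} of Lemma~\ref{lemmaresolved} holds for all $j\ge J_0$. Thus, given $J$, every level between $J_0$ and $J$ is $M$-resolved with $M:=2\exp(c_0J^\gamma)$. The series in Lemma~\ref{lemmacount} has $\lesssim\log M$ nonzero terms, each of them $\lesssim(\log M)^\beta$. Hence
$$
J-J_0\le C(\log2+c_0J^\gamma)^{1+\beta},
$$
where $C$ does not depend on $c_0$ or $J$. Dividing by $J$ and letting $J\to\infty$, we get $1\le Cc_0^{1+\beta}$. Therefore \ref{lowera} holds for all small $c_0$.

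For \ref{lowerb}, let $c:=rc_0/(2d(d+1))$ and $\rho_m:=m^{-r/d}\exp(c(\log m)^\gamma)$. If the conclusion fails, the closed sets
$$
\{f\in C^r\colon\sigma_m(f)\le k\rho_m\text{ for all }m\},\qquad k\in\N,
$$
cover the Banach space $C^r$, and one of them contains a ball. Since $\sigma_{2m}(f-g)\le\sigma_m(f)+\sigma_m(g)$, we get $\sigma_{2m}(f)\lesssim\rho_m\|f\|_{C^r}$ for all $f$ and $m$. Take $m=\lfloor m(n)/2\rfloor$, so that $\log m\le(d+1)\log n$ for large $n$. By Bernstein's inequality, every $f\in\Tr_n$ satisfies
$$
\sigma_{m(n)}(f)\lesssim\rho_mn^r\|f\|_\infty\lesssim\exp\Big(-\frac{rc_0}{2d}(\log n)^\gamma\Big)\|f\|_\infty.
$$
This contradicts \ref{lowera}.
\end{proof}

\section{A family of Schauder bases.}\label{sectionconstruction}
We now build the bases that match the preceding bounds. They depend on integers
\begin{equation}\label{parameters}
0=j_0<j_1<j_2<\cdots,\qquad2\le M_1\le M_2\le\cdots,
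\end{equation}
and we require that $R_k:=2^{d(j_k-j_{k-1})}$, $k\ge1$, be nondecreasing. The wavelet levels from $j_{k-1}$ to $j_k-1$ are merged into one \emph{generation}, and each vector of that generation is written as the average of $M_k$ basis vectors. The device of splitting a vector by adding an $\ell_1$-sum of blocks with mean zero is due to Dilworth, Kalton and Kutzarova \cite{DKK}. Here the size of a block depends only on the generation, and this is what makes the basis efficient. A further $\ell_1$-summand, denoted below by $v$, allows us to use all the scaling functions $u_Q$ of each generation and still obtain a minimal system.

\begin{theorem}\label{thmconstruction}
For any parameters as above, $L_1$ has a seminormalized Schauder basis $(x_i)_i$ of trigonometric polynomials for which the following hold, uniformly in $\kappa,m\in\N$:
\begin{enumerate}[\upshape (a)]
\item\label{consa} $\Leb_m\lesssim\kappa+m/M_\kappa$.
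\item\label{consb} $V_{j_\kappa}\subseteq[x_i\colon i\le2M_\kappa2^{dj_\kappa}]$.
\item\label{consc} For each $0<\theta\le1$, we have $\sum_i|x_i'(h)|^\theta\lesssim\kappa M_\kappa R_\kappa$ whenever $h=1$, or $h=\tilde\psi$ with $\psi$ of level less than $j_\kappa$.
\item\label{consd} If there is $q\in\N$ with $M_{k+q}\ge2M_k$ for all $k$, then the basis satisfies \eqref{threshold}, so it is almost greedy.
\end{enumerate}
\end{theorem}

We first construct the basis in an auxiliary space. Write $\pi_k:=\Pi_{j_k}$ for $k\ge1$, and set $\pi_0:=0$. Let
$$
I:=\{(k,Q,i)\colon k\ge1,\ Q\in\D_{j_k},\ 1\le i\le M_k\}.
$$
We call $k$ the generation of the index $(k,Q,i)$, and we enumerate $I$ so that generations do not decrease. Let $Z$ be the Banach space of triples $z=(f,v,w)$, where $f\in L_1$, $v=(v_l)_{l\ge1}$ with $v_l\in V_{j_l}$, and $w\in\ell_1(I)$ with $\sum_iw_{k,Q,i}=0$ for all $k$ and $Q$, for which
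$$
\|z\|:=\|f\|+\sum_l\|v_l\|+\|w\|_{\ell_1}<\infty.
$$
For $z\in Z$ and $k\ge1$, define
\begin{gather}
F_k:=-f+\sum_{l\ge k}v_l,\qquad g_k(z):=\pi_kf+\pi_{k-1}F_{k-1}\in V_{j_k},\label{gk}\\
z_{k,Q,i}'(z):=M_k^{-1}\langle g_k(z),\varphi_Q\rangle+w_{k,Q,i},\label{functionals}
\end{gather}
where any term that contains $\pi_0$ is read as zero.

Formula \eqref{gk} can be inverted. Given $g_k\in V_{j_k}$, with only finitely many of them nonzero, put
\begin{equation}\label{inverse}
f:=\sum_k(g_k-\pi_{k-1}g_k),\qquad v_l:=\pi_l(g_{l+1}-g_{l+2}).
\end{equation}
Then $(\pi_k-\pi_{k-1})f=g_k-\pi_{k-1}g_k$ for $k\ge1$, and $\pi_{k-1}\sum_{l\ge k-1}v_l=\pi_{k-1}g_k$ for $k\ge2$. Hence $g_k(f,v,w)=g_k$ for all $k$ and $w$.

Let $z_{k,Q,i}\in Z$ be the triple whose first two components are given by \eqref{inverse} with $g_k=u_Q$ and $g_l=0$ for $l\ne k$, and whose third component is
$$
e_{k,Q,i}-M_k^{-1}\sum_{i'=1}^{M_k}e_{k,Q,i'}.
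$$

\begin{lemma}\label{lemmaschauder}
The system $(z_\iota)_{\iota\in I}$ is a seminormalized Schauder basis of $Z$ with biorthogonal functionals \eqref{functionals}, and it satisfies $\lambda_m\lesssim\kappa+m/M_\kappa$. The span of the first $\kappa$ generations is the space $Z_\kappa$ of all triples such that $f\in V_{j_\kappa}$, $v_l=0$ for $l\ge\kappa$, and $w$ is supported on the first $\kappa$ generations.
\end{lemma}

\begin{proof}
Both families are bounded. They are biorthogonal because $\langle u_Q,\varphi_{Q'}\rangle=\delta_{Q,Q'}$ for cubes of the same size. Let $z=(f,v,w)$, and let $S_\kappa z$ be the sum of $z_\iota'(z)z_\iota$ over the first $\kappa$ generations. By linearity, the third component of $S_\kappa z$ is the restriction of $w$ to those generations, and the other two are given by \eqref{inverse} applied to $(g_1(z),\dots,g_\kappa(z),0,0,\dots)$. By \eqref{gk}, the first component is $\pi_\kappa f$. The second is zero if $\kappa=1$, and otherwise it is
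$$
\Big(v_1,\dots,v_{\kappa-2},\ \pi_{\kappa-1}\sum_{l\ge\kappa-1}v_l,\ 0,0,\dots\Big).
$$
Thus $S_\kappa$ is a projection onto $Z_\kappa$, and $S_\kappa z\to z$. By \eqref{B},
\begin{equation}\label{onegeneration}
\sum_{Q,i}|z_{k,Q,i}'(z)|\le B\|g_k(z)\|+\sum_{Q,i}|w_{k,Q,i}|,
\end{equation}
and the right side tends to zero as $k\to\infty$. So all the partial sums converge to $z$.

Finally, $\|g_k(z)\|\lesssim\|z\|$. By \eqref{onegeneration}, the moduli of the coefficients in the first $\kappa$ generations have sum $\lesssim\kappa\|z\|$. For any other index, $|z_\iota'(z)-w_\iota|\lesssim\|z\|/M_\kappa$. This gives the bound for $\lambda_m$.
\end{proof}

The proof of the next lemma is a stopping time argument of Calder\'on--Zygmund type. Arguments on trees of dyadic cubes were used in \cite{CDPX} to obtain weak $\ell_1$ estimates for the Haar coefficients of functions of bounded variation.

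\begin{lemma}\label{lemmaquasigreedy}
If $M_{k+q}\ge2M_k$ for some $q$ and all $k$, then $(z_\iota)_\iota$ satisfies \eqref{threshold}.
\end{lemma}

\begin{proof}
Fix $z=(f,v,w)$ and $t>0$. It suffices to find $y\in Z$ such that
\begin{equation}\label{goal}
\|y\|\lesssim\|z\|,\qquad\sup_\iota|z_\iota'(z-y)|\le\frac t2,\qquad\sum_\iota\min\{|z_\iota'(y)|,t\}\lesssim\|z\|.
\end{equation}
Indeed, by the second condition, $|z_\iota'(z)|>t$ implies $|z_\iota'(y)|>t/2$. So the number of such indices is $\lesssim\|z\|/t$. Moreover, $|z_\iota'(T_t(z)-y)|$ equals $|z_\iota'(y)|$ if $|z_\iota'(y)|\le t/2$, and it never exceeds $3t/2$. Hence $\|T_t(z)-y\|\lesssim\|z\|$, and \eqref{threshold} follows.

Let $\nu$ be the measure on $\T^d$ with density $|f|+\sum_l|v_l|$. This density dominates $|f|$ and every $|F_k|$. Let $\tau$ be a small constant multiple of $t$, to be fixed below, and put $M_k':=M_{k+1}R_{k+1}$. For $k\ge1$, define
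$$
\Omega_k:=\bigcup\{Q\in\D_{j_k}\colon\nu(Q)>\tau M_k\},\qquad\Omega_k':=\bigcup\{Q\in\D_{j_k}\colon\nu(Q)>\tau M_k'\}.
$$
As $(M_k)_k$ and $(M_k')_k$ are nondecreasing and unbounded, both sequences of sets decrease and are eventually empty. Set
$$
a_k:=\one_{\Omega_k}f,\qquad a_k':=\one_{\Omega_k'}F_k.
$$
Let $y$ be the triple with third component $w$ whose other components are given by \eqref{inverse} with
$$
g_k=\pi_ka_k+\pi_{k-1}a_{k-1}'.
$$

To bound $\|y\|$, note that $\sum_k\|a_k-a_{k+1}\|\le\|f\|$. Also $\sum_k\|a_k'-a_{k+1}'\|\le2\|z\|$, because
$$
a_k'-a_{k+1}'=\one_{\Omega_k'\setminus\Omega_{k+1}'}F_k+\one_{\Omega_{k+1}'}v_k.
$$
The first component of $y$ is $\sum_k(\pi_k-\pi_{k-1})a_k=\sum_k\pi_k(a_k-a_{k+1})$. The $l$-th entry of the second is $\pi_l(a_{l+1}-a_{l+2}+a_l'-a_{l+1}')$. Therefore $\|y\|\lesssim\|z\|$.

For the second condition in \eqref{goal}, the symmetry of $\pi_{k-1}$ gives
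$$
z_{k,Q,i}'(z-y)=M_k^{-1}\big(\langle f-a_k,\varphi_Q\rangle+\langle F_{k-1}-a_{k-1}',\pi_{k-1}\varphi_Q\rangle\big).
$$
The integral of $|f-a_k|$ over any cube of $\D_{j_k}$ is at most $\tau M_k$. For $k\ge2$, the integral of $|F_{k-1}-a_{k-1}'|$ over any cube of $\D_{j_{k-1}}$ is at most $\tau M_kR_k$. We apply the first estimate of Lemma~\ref{lemmabumps}\ref{bumpa} with $(j,j')=(j_k,j_k)$ and with $(j,j')=(j_{k-1},j_k)$. It yields $|z_{k,Q,i}'(z-y)|\le C\tau$, where $C$ depends only on $d$. We take $\tau:=t/(2C)$.

For the third condition, with $\omega$ as in that lemma,
$$
|z_{k,Q,i}'(y)|\le|w_{k,Q,i}|+\sum_{\substack{Q'\in\D_{j_k}\\Q'\subseteq\Omega_k}}\frac{\nu(Q')\omega(Q,Q')}{M_k}+\sum_{\substack{Q'\in\D_{j_{k-1}}\\Q'\subseteq\Omega_{k-1}'}}\frac{\nu(Q')\omega(Q,Q')}{M_k},
$$
where the last sum is absent if $k=1$. The function $a\mapsto\min\{a,t\}$ is subadditive on $[0,\infty)$ and is at most $\sqrt{ta}$. Summing over $i$, $Q$ and $k$, and using the second estimate of Lemma~\ref{lemmabumps}\ref{bumpa}, we obtain
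\begin{equation}\label{twosums}
\sum_\iota\min\{|z_\iota'(y)|,t\}\lesssim\|w\|_{\ell_1}+\sum_k\sum_{\substack{Q\in\D_{j_k}\\Q\subseteq\Omega_k}}\sqrt{\tau M_k\nu(Q)}+\sum_k\sum_{\substack{Q\in\D_{j_k}\\Q\subseteq\Omega_k'}}\sqrt{\tau M_k'\nu(Q)}.
\end{equation}
For $s\in\Omega_1$, let $Q_k(s)$ be the cube of $\D_{j_k}$ that contains $s$, and let $k(s)$ be the last $k$ such that $s\in\Omega_k$. If $k\le k(s)$, then $\nu(Q_k(s))>\tau M_{k(s)}$. So the first double sum in \eqref{twosums} equals
$$
\int_{\Omega_1}\sum_{k\le k(s)}\Big(\frac{\tau M_k}{\nu(Q_k(s))}\Big)^{1/2}d\nu(s)\le\int_{\Omega_1}\sum_{k\le k(s)}\Big(\frac{M_k}{M_{k(s)}}\Big)^{1/2}d\nu(s)\le4q\|z\|.
$$
Since also $M_{k+q}'\ge2M_k'$, the second double sum has the same bound. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmconstruction}]
The subspace $\{(0,v,w)\}$ of $Z$ has a basis equivalent to the unit vector basis of $\ell_1$, made of vectors of two kinds:
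\begin{enumerate}[\upshape (i)]
\item\label{kindv} the triples $(0,v,0)$ in which $v$ has a single nonzero entry $v_l=u_Q$, $Q\in\D_{j_l}$;
\item\label{kindw} the triples $(0,0,e_{k,Q,i}-e_{k,Q,1})$ with $2\le i\le M_k$.
\end{enumerate}
Enumerate them as $(s_n)_n$, listing first those in $Z_1$, then the remaining ones in $Z_2$, and so on. At least $2^{dj_\kappa}\ge j_\kappa$ of them lie in $Z_\kappa$. Apply Lemma~\ref{lemmaabsorb} with $n_j=1$, and identify $L_1\oplus\ell_1$ with $Z$ by sending $(f,0)$ to $(f,0,0)$ and $(0,e_n)$ to $s_n$. We get an isomorphism $\Lambda\colon L_1\to Z$. Let $(x_i)_i$ be the image of $(z_\iota)_\iota$ under $\Lambda^{-1}$. Each $x_i$ is a finite combination of wavelets and constants, so it is a trigonometric polynomial. Parts \ref{consa} and \ref{consd} follow from Lemmas~\ref{lemmabasic}, \ref{lemmaschauder} and~\ref{lemmaquasigreedy}.

Let $h$ be as in \ref{consc}. If $h=\tilde\psi_{2n-1}$ for some $n$, then $n<j_\kappa$, because the level of $\psi_{2n-1}$ is at least $n$. In that case $\Lambda h=s_n\in Z_\kappa$. Otherwise, $\Lambda h=(h',0,0)$, where $h'$ is again as in \ref{consc}. Hence $\Lambda(V_{j_\kappa})\subseteq Z_\kappa$. Since $\dim Z_\kappa=\sum_{k\le\kappa}M_k2^{dj_k}\le2M_\kappa2^{dj_\kappa}$, this proves \ref{consb}.

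It remains to estimate the coefficients of $z:=\Lambda h$. If $z$ is of kind \ref{kindw}, it has two nonzero coefficients, equal to $\pm1$. In the other cases its third component is zero, so
$$
\sum_\iota|z_\iota'(z)|^\theta=\sum_{k\le\kappa}M_k^{1-\theta}\sum_{Q\in\D_{j_k}}|\langle g_k(z),\varphi_Q\rangle|^\theta.
$$
If $z$ is of kind \ref{kindv} with $v_l=u_{Q''}$, then $g_k(z)=\Pi_{j_{k-1}}u_{Q''}$ for $2\le k\le l+1$, and $g_k(z)=0$ for the other values of $k$. If $z=(\tilde\psi,0,0)$ with $\psi\in\Psi_j$, the only nonzero $g_k(z)$ is $\tilde\psi$, and it occurs for $j_{k-1}\le j<j_k$. If $z=(1,0,0)$, the only nonzero one is $g_1(z)=1=\Pi_0u_{\T^d}$. In every case, Lemma~\ref{lemmabumps}\ref{bumpb} shows that the inner sum is $\lesssim R_k$. This proves \ref{consc}.
\end{proof}

\section{Optimal rates of approximation.}\label{sectionmain}
With the last two sections at hand, we can prove our main results. We begin with Lebesgue constants of logarithmic growth.

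\begin{theorem}\label{thmlog}
Let $\beta>0$ and $\gamma:=1/(1+\beta)$. The following hold:
\begin{enumerate}[\upshape (a)]
\item\label{loga} If a bounded system in $L_1(\T^d)$ has $\Leb_m\lesssim\log^\beta(m+1)$, then for every $r>0$ there are $c>0$ and $f\in C^r$ such that
$$
\sigma_m(f)\ge m^{-r/d}\exp(c(\log m)^\gamma)\qquad\text{for infinitely many }m.
$$
\item\label{logb} For every $\epsilon>0$, $L_1(\T^d)$ has a seminormalized Schauder basis of trigonometric polynomials with $\Leb_m\lesssim\log^\beta(m+1)$ such that, for every admissible pair $(r,p)$,
$$
\|f-\G_m(f)\|\lesssim m^{-r/d}\exp(C\epsilon(\log m)^\gamma)\|f\|_{B^r_{p,\infty}}\qquad(f\in B^r_{p,\infty},\ m\ge2).
$$
Here $C$ depends only on $d$, $r$, $p$ and $\beta$. If $\beta\le1$, the basis is almost greedy.
\end{enumerate}
\end{theorem}

\begin{proof}
Part \ref{loga} follows from Lemma~\ref{lemmabasic}\ref{basica} and Proposition~\ref{proplower}, applied to the normalization of the system.

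For \ref{logb}, choose $q\in\N$ with $q^{-\gamma}\le\epsilon$. Take the basis of Theorem~\ref{thmconstruction} with
$$
n_k:=\big\lceil(k/q)^{1/\beta}\big\rceil,\qquad j_k:=n_1+\dots+n_k,\qquad M_k:=2^{n_k},
$$
so that $R_k=2^{dn_k}$. If $m\ge2$ and $\kappa=\lceil q(\log_2m)^\beta\rceil$, then $M_\kappa\ge m$. Hence $\Leb_m\lesssim\log^\beta(m+1)$. If $\beta\le1$, then $n_{k+q}\ge n_k+1$, so the basis is almost greedy.

Let $\|f\|_{B^r_{p,\infty}}\le1$ and $m\ge2$, and put $J:=\lceil r(d\delta)^{-1}\log_2m\rceil$. As $p\le1$, \eqref{besov} gives
\begin{equation}\label{tail}
\|f-\Pi_Jf\|\lesssim2^{-J\delta}\le m^{-r/d}.
\end{equation}
Let $\theta:=d/(d+r)$. Then $\theta<p$ and $d(1-\theta/p)=\delta\theta$. By \eqref{besov} and H\"older's inequality,
$$
\sum_{\psi\in\Psi_j}|\langle f,\psi\rangle|^\theta\lesssim2^{jd(1-\theta/p)}2^{-j\delta\theta}=1\qquad(j\ge0).
$$
Now let $\kappa$ be the first index such that $j_\kappa\ge J$. Then $\kappa\le J$, and Theorem~\ref{thmconstruction}\ref{consc} yields
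$$
\sum_i|x_i'(\Pi_Jf)|^\theta\lesssim J\kappa M_\kappa R_\kappa\le J^22^{(d+1)n_\kappa}.
$$
If the $m$ largest terms of a sequence $a$ are removed, the $\ell_1$ norm of the rest is at most $m^{1-1/\theta}\|a\|_{\ell_\theta}=m^{-r/d}\|a\|_{\ell_\theta}$. Together with \eqref{tail}, this gives
\begin{equation}\label{almostthere}
\|f-\G_m(f)\|\le\Leb_m\sigma_m(f)\lesssim m^{-r/d}(\log m)^{\beta+2/\theta}\,2^{(d+1)n_\kappa/\theta}.
\end{equation}
To estimate $n_\kappa$, observe that
$$
J>j_{\kappa-1}\ge\int_0^{\kappa-1}\Big(\frac xq\Big)^{1/\beta}dx=\frac{\beta q}{1+\beta}\Big(\frac{\kappa-1}q\Big)^{1/(\beta\gamma)}.
$$
Either $\kappa=1$ or $\kappa\le2(\kappa-1)$. In both cases $n_\kappa\le1+C_\beta(J/q)^\gamma\le1+C_\beta\epsilon J^\gamma$, where $C_\beta$ depends only on $\beta$. Since every power of $\log m$ is $\lesssim\exp(\epsilon(\log m)^\gamma)$, the result follows from \eqref{almostthere}.
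\end{proof}

To include weak semi-greedy systems, we use the following results of Berasategui and Lassalle \cite[Lemma 4.1, Theorem 4.2, Proposition 4.9]{BL}. Every weak semi-greedy system $(x_i)_i$ in a Banach space $X$ is bounded. If it is a Markushevich basis, it is almost greedy. If it is not, there are $x_0\in X$ and $x_0'\in X'$ such that $x_0$ and the vectors $x_i-x_0'(x_i)x_0$ form an almost greedy Markushevich basis of $X$.

\begin{theorem}\label{thmalmostgreedy}
Let $(r,p)$ be admissible, and let $F$ be any class of functions such that $C^r\subseteq F\subseteq B^r_{p,\infty}$. The following hold:
\begin{enumerate}[\upshape (a)]
\item\label{aga} For every quasi-greedy, almost greedy or weak semi-greedy system in $L_1(\T^d)$, there are $c>0$ and $f\in F$ such that
$$
\sigma_m(f)\ge m^{-r/d}\exp\big(c\sqrt{\log m}\big)\qquad\text{for infinitely many }m.
$$
\item\label{agb} For every $c>0$, $L_1(\T^d)$ has an almost greedy Schauder basis of trigonometric polynomials such that
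$$
\|f-\G_m(f)\|=O\Big(m^{-r/d}\exp\big(c\sqrt{\log m}\big)\Big)\qquad\text{for every }f\in F.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
For quasi-greedy systems, and in particular for almost greedy ones, \ref{aga} follows from Lemma~\ref{lemmabasic}\ref{basicb} and Proposition~\ref{proplower} with $\beta=1$. This covers weak semi-greedy Markushevich bases. For any other weak semi-greedy system, a combination of $m$ of its vectors is a combination of $m+1$ vectors of the associated almost greedy basis. So \ref{aga} passes to the system, with a smaller $c$. Part \ref{agb} is Theorem~\ref{thmlog}\ref{logb} with $\beta=1$ and $\epsilon=c/C$.
\end{proof}

For Lebesgue constants of power growth, we measure the efficiency of a system by
$$
\mathcal N(n):=\min\{|A|\colon\Tr_n\subseteq[x_i\colon i\in A]\},
$$
with $\mathcal N(n):=\infty$ if there is no such finite set. The trigonometric system has $\mathcal N(n)=(2n+1)^d$ and $\Leb_m\lesssim\sqrt m$.

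\begin{theorem}\label{thmpower}
Let $0<\alpha<1/2$. The following hold in $L_1(\T^d)$:
\begin{enumerate}[\upshape (a)]
\item\label{powera} For every bounded system with $\Leb_m\lesssim m^\alpha$, there is $c>0$ such that $\mathcal N(n)\ge cn^d(\log n)^{1/\alpha-1}$ for infinitely many $n$.
\item\label{powerb} There is a seminormalized Schauder basis with $\Leb_m\lesssim m^\alpha$ and $\mathcal N(n)\lesssim n^d(\log n)^{1/\alpha-1}$ for $n\ge2$.
\item\label{powerc} Every bounded system with $\mathcal N(n)\lesssim n^d$ satisfies $\Leb_m\gtrsim\sqrt m$.
\end{enumerate}
\end{theorem}

\begin{proof}
In \ref{powera} and \ref{powerc}, we use Lemma~\ref{lemmabasic}\ref{basica} to replace $\Leb_m$ with $\kk_m$, and then we normalize the system.

Suppose that the conclusion of \ref{powera} fails for a given $c$. By Lemma~\ref{lemmaresolved}\ref{resolveda}, there is $J_0$ such that, for large $J$, all levels between $J_0$ and $J$ are $M$-resolved with $M:=2cJ^{1/\alpha-1}$. Lemma~\ref{lemmacount} and Corollary~\ref{cortheta}\ref{thetapower} give
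$$
J-J_0\le CM^{\alpha/(1-\alpha)}=C(2c)^{\alpha/(1-\alpha)}J,
$$
with $C$ independent of $c$ and $J$. This is impossible if $c$ is small.

For \ref{powerb}, apply Theorem~\ref{thmconstruction} with $j_k:=k$ and $M_k:=1+\lceil k^{1/\alpha-1}\rceil$. Use its part \ref{consa} with $\kappa=\lceil m^\alpha\rceil$, and its part \ref{consb} with $\kappa=\lceil\log_2(3n)\rceil$.

In \ref{powerc}, there is $M$ for which all levels are $M$-resolved. The series in Lemma~\ref{lemmacount} has finitely many nonzero terms, so $\Theta(t)=\infty$ for some $t>0$. Thus the unit ball contains functions with arbitrarily many coefficients of modulus greater than $t$, and $\lambda_m\ge tm$ for all $m$. By Proposition~\ref{propoverlap}, either $\kk_m\ge\sqrt m/7$ for all $m$, or $\kk_m\gtrsim\lambda_m\gtrsim m$.
\end{proof}

\begin{remark}
Theorem~\ref{thmpower} concerns a single set of vectors that serves all polynomials of a given degree. In Theorems~\ref{thmlog} and~\ref{thmalmostgreedy}, by contrast, the vectors may depend on the function. We do not know whether $\Leb_m\lesssim m^\alpha$ with $\alpha<1/2$ forces a loss in the rate of best $m$-term approximation.
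\end{remark}

\section{Orthonormal and polynomial bases.}\label{sectionorthonormal}
We close with two classical structural requirements on a basis. For $1<p<\infty$, the Haar system is an orthonormal basis that is greedy in $L_p$ after normalization, and Nielsen \cite{Ni} constructed a uniformly bounded orthonormal basis that is almost greedy in $L_p$. It was shown in \cite{DST} that no uniformly bounded orthonormal basis is quasi-greedy in $L_1$. The next result removes the boundedness assumption, and shows that the Lebesgue constants of the trigonometric system have the smallest possible order.

\begin{theorem}\label{thmorthonormal}
Let $(x_i)_i$ be a bounded system in $L_1(\T^d)$ that is an unconditional basis of $L_p(\T^d)$ for some $1<p<\infty$. Then, for all $m$,
$$
\kk_m\ge\sqrt m/7\qquad\text{and}\qquad\Leb_m\ge\sqrt m/14.
$$
In particular, no orthonormal basis of $L_2(\T^d)$, and no greedy basis of $L_p(\T^d)$, is quasi-greedy after normalization in $L_1(\T^d)$.
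\end{theorem}

\begin{proof}
By Lemma~\ref{lemmabasic}, it suffices to prove the first inequality for a normalized system. If it fails for some $m$, Proposition~\ref{propoverlap}\ref{overlapb} and unconditionality give
$$
\sum_{i\in A}|x_i'(f)|\lesssim\E\Big\|\sum_{i\in A}\varepsilon_ix_i'(f)x_i\Big\|_{L_p}\lesssim\|f\|_{L_p}
$$
for every finite $A$. So $f\mapsto(x_i'(f))_i$ is bounded from $L_p$ to $\ell_1$. The functions $f_n(s):=\cos(2\pi ns_1)$ tend weakly to zero in $L_p$. By Schur's theorem, $\|f_n\|\le\sum_i|x_i'(f_n)|\to0$, whereas $\|f_n\|=2/\pi$.
\end{proof}

The problem of finding the least growth of the degrees of a polynomial basis goes back to Foia\c{s} and Singer and to Ul'yanov (see \cite{Ul}). For Schauder bases of $C(\T)$ it was solved by Privalov \cite{Pr}. In $L_1(\T^d)$, the Meyer wavelets form a Schauder basis whose $n$-th element has degree $O(n^{1/d})$. For quasi-greedy bases, the answer is a summability condition.

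\begin{theorem}\label{thmdegrees}
Let $(D_n)_n$ be a nondecreasing sequence of positive integers. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item\label{degi} $L_1(\T^d)$ has an almost greedy Schauder basis $(x_n)_n$ with $x_n\in\Tr_{D_n}$ for all large $n$.
\item\label{degii} $L_1(\T^d)$ has a quasi-greedy system $(x_n)_n$ with $x_n\in\Tr_{D_n}$ for all large $n$.
\item\label{degiii} $\sum_nD_n^{-d}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly \ref{degi} $\Longrightarrow$ \ref{degii}. Assume \ref{degii}. By Lemma~\ref{lemmabasic}\ref{basicb}, Proposition~\ref{propoverlap} applies to the normalized system. For large $n$ we have $\|x_n\|_\infty\le(2D_n+1)^d$, so part \ref{overlapa} of that proposition shows that $E_n$ has measure at least $(2K)^{-1}(2D_n+1)^{-d}$. The measures of the sets $E_n$ have sum at most $m_0$, and \ref{degiii} follows.

Assume \ref{degiii}, and let $n_j:=1+2|\{n\colon D_n<2^{j+2}\}|$. Then
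$$
\sum_jn_j2^{-jd}\lesssim1+\sum_nD_n^{-d}<\infty.
$$
Take $j_*$, $(\psi_n)_n$ and $\Lambda$ from Lemma~\ref{lemmaabsorb}. For large $n$, there is $j\ge j_*$ with $2^{j+1}\le D_n<2^{j+2}$. Then $n_j\ge2n$, so $\psi_{2n-1}$ has level at most $j$ and belongs to $\Tr_{D_n}$.

By Theorem~\ref{thmconstruction}\ref{consd}, $L_1$ has a seminormalized Schauder basis $(y_i)_i$ of trigonometric polynomials that satisfies \eqref{threshold}. Merge the sequences $((y_i,0))_i$ and $((0,e_n))_n$ in any way that preserves the order of each. The result is a Schauder basis of $L_1\oplus\ell_1$ that still satisfies \eqref{threshold}, so its image under $\Lambda^{-1}$ is an almost greedy basis of $L_1$. Each $\Lambda^{-1}(y_i,0)$ is a trigonometric polynomial. Place it at a position $m_i$ so large that it belongs to $\Tr_{D_{m_i}}$, with $m_{i+1}\ge m_i+2$. Fill the other positions, in order, with the functions $\Lambda^{-1}(0,e_n)=\tilde\psi_{2n-1}$. The position of $\tilde\psi_{2n-1}$ is at least $n$, and $(D_n)_n$ is nondecreasing. Hence \ref{degi} holds.
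\end{proof}

\end{document}
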